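\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\bu{\mathbf{u}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Commutators in Fuchsian groups]{Profinite Hasse principle for commutators in Fuchsian groups}
\author{Claude}
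\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the profinite Hasse principle for commutators in free products of cyclic groups, which answers a question of Ghosh, Meiri and Sarnak. We then decide the principle for all finitely generated Fuchsian groups other than cocompact triangle groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Given a group $G$ and an element $d \in G$, consider the equation
\begin{equation} \label{eq:comm}
	xyx^{-1}y^{-1} = d.
\end{equation}
We call $d$ a \emph{commutator} if \eqref{eq:comm} is soluble in $G$, and a \emph{profinite commutator} if it is soluble in every finite quotient of $G$. The group $G$ \emph{satisfies the profinite Hasse principle for commutators} if these two notions agree. We usually shorten this to the \emph{Hasse principle}.

Khelif \cite{Khe04} proved the Hasse principle for free groups. Ghosh, Meiri and Sarnak \cite{GMS} proved it for $\SL_2(\ZZ)$ and $\PSL_2(\ZZ) \cong \ZZ/2\ZZ * \ZZ/3\ZZ$, and showed that it fails for $\SL_2(\ZZ[1/p])$ when $p \equiv \pm 1 \bmod 5$. Their argument for $\PSL_2(\ZZ)$ is specific to torsion of orders $2$ and $3$, and in \cite[\S 2]{GMS} they leave open the case of a general free product of two cyclic groups. We begin by settling this.

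\begin{theorem} \label{thm:free}
	Every free product of finitely many cyclic groups satisfies the profinite Hasse principle for commutators.
\end{theorem}

Up to isomorphism, these are exactly the finitely generated Fuchsian groups which are not cocompact. Thus Theorem \ref{thm:free} covers all non-uniform lattices in $\PSL_2(\RR)$, for instance the Hecke groups.

For cocompact groups there is an obstruction. Honda \cite{Hon53} proved that if $g$ is a commutator in a \emph{finite} group, then so is every generator of $\langle g \rangle$. Hence, in any group, an element which generates the same subgroup as a commutator is a profinite commutator. We show that all profinite commutators arise in this way. Throughout, a \emph{triangle group} is a cocompact Fuchsian group of signature $(0;m_1,m_2,m_3)$.

\begin{theorem} \label{thm:Honda}
	Let $G$ be a finitely generated Fuchsian group which is not a triangle group. Then $d \in G$ is a profinite commutator if and only if some generator of $\langle d \rangle$ is a commutator.
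\end{theorem}

The inverse of a commutator is a commutator, so in these groups no element of infinite order violates the Hasse principle. We can also list all the elements of finite order which do. Let $\varphi$ be Euler's function.

\begin{theorem} \label{thm:list}
	Let $G$ be a finitely generated Fuchsian group which is not a triangle group. Then $G$ fails the profinite Hasse principle for commutators if and only if it is cocompact of one of the following signatures.
	\begin{enumerate}
		\item $(1;n)$, with $n \geq 5$ and $n \neq 6$.
		\item $(0;2,2,2,N)$, with $N \geq 5$ and $N \neq 6,8,12$.
	\end{enumerate}
	In the second case put $n = N/\gcd(N,2)$. In both cases, the profinite commutators which are not commutators have order $n$ and form exactly $\varphi(n)-2$ conjugacy classes.
\end{theorem}

The group of signature $(1;n)$ is $\langle a,b \mid [a,b]^n \rangle$. It is known from work of Pride \cite{Pri77} that the conclusion of Honda's theorem can fail in one-relator groups with torsion (see the discussion in \cite{Mar}), and we claim no novelty for the existence of such examples. The substance of Theorem \ref{thm:list} is that the list is complete. We do not obtain a classification for triangle groups, although infinitely many of them also fail the Hasse principle (Remark \ref{rem:triangle}).

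It matters here that all finite quotients are allowed. If one only uses congruence quotients then the principle fails for $\SL_2(\ZZ)$ \cite{GMS}, and Wu \cite{Wu26} has recently exhibited such failures in orientable surface groups.

Following Khelif and \cite{GMS}, we reduce to the case where the profinite solution $(x,y)$ generates the whole profinite completion. At this point \cite{GMS} fixes an embedding in $\PSL_2(\ZZ)$, bounds the trace of $d$, and examines the remaining conjugacy classes one at a time. We let the representation vary instead. The function $\tr d - 2$ then divides $\tr [g,h] - 2$ for all group elements $g$ and $h$. For a free product this bounds the degree of a polynomial, hence the length of $d$. For a cocompact group it yields a nowhere vanishing function on a family of representations, and this forces $d$ to have finite order. The reduction step also needs a new argument in the cocompact case, since the retractions used for free products are not available. We replace them by homomorphisms to suitable finite perfect groups.

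In \S\ref{sec:traces} we establish the divisibility property and compute the degrees of some trace functions. These are applied to generating pairs in \S\ref{sec:pairs}. The reduction step is carried out in \S\ref{sec:reduction}. In \S\ref{sec:HP} we treat the exceptional groups and deduce the three theorems.

\subsubsection*{Notation}
We write $[g,h] = ghg^{-1}h^{-1}$, and $G'$ for the commutator subgroup of $G$. A Fuchsian group is a discrete subgroup of $\PSL_2(\RR)$, acting on the upper half-plane $\HH$. We refer to \cite{Bea83} for the basic theory. A cocompact Fuchsian group of signature $(g;m_1,\dots,m_r)$ has the presentation
$$\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r \mid c_1^{m_1},\dots,c_r^{m_r},\ [a_1,b_1]\cdots[a_g,b_g]c_1\cdots c_r\rangle,$$
where $c_i$ is a rotation through $\pm 2\pi/m_i$. It has no parabolic elements, and each element of finite order is conjugate into some $\langle c_i \rangle$.

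A finitely generated Fuchsian group $G$ is residually finite, so we regard it as a subgroup of its profinite completion $\wh G$. By compactness, $d \in G$ is a profinite commutator if and only if $d = [x,y]$ for some $x,y \in \wh G$. If $x$ and $y$ can be chosen to generate $\wh G$ topologically, we call $d$ a \emph{generating commutator} of $G$.

\section{Traces of commutators} \label{sec:traces}
Let $G$ be a finitely generated Fuchsian group and let $\wt G$ be its inverse image in $\SL_2(\RR)$. By a \emph{representation} of $\wt G$ over a commutative ring $R$ we mean a homomorphism $\rho: \wt G \to \SL_2(R)$ with $\rho(-1) = -1$. We write $\tilde h \in \wt G$ for a lift of $h \in G$.

\subsection{Markoff surfaces}
We use the following classical facts (see \cite{Gol09}). For each word $w$ in two letters there is $P_w \in \ZZ[u_1,u_2,u_3]$ such that
\begin{equation} \label{eq:Fricke}
	\tr w(X,Y) = P_w(\tr X, \tr Y, \tr XY)
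\end{equation}
for all commutative rings $R$ and all $X,Y \in \SL_2(R)$. For the commutator word one has $P_w = M - 2$, where
$$M(\bu) = u_1^2 + u_2^2 + u_3^2 - u_1u_2u_3.$$
Every point of $\CC^3$ has the form $(\tr X, \tr Y, \tr XY)$ with $X,Y \in \SL_2(\CC)$. Moreover $\tr[X,Y] = 2$ if and only if $X$ and $Y$ have a common eigenvector. We denote by $U_m$ the Markoff surface $M(\bu) = m$ over $\CC$.

\begin{lemma} \label{lem:ideal}
	Let $R$ be a commutative ring and $X,Y \in \SL_2(R)$. If $\tr[X,Y] = 2$, then $\tr[V,W] = 2$ for all $V,W \in \langle X,Y,-1\rangle$.
\end{lemma}
\begin{proof}
	Up to sign, $V$ and $W$ are the values at $(X,Y)$ of words $v$ and $w$. Each point of $U_4$ has the form
	$$(\lambda + \lambda^{-1},\ \mu + \mu^{-1},\ \lambda\mu + \lambda^{-1}\mu^{-1}),$$
	so comes from a pair of diagonal matrices. Hence $P_{[v,w]} - 2$ vanishes on $U_4$. As $M-4$ is irreducible and monic in $u_3$, it divides $P_{[v,w]} - 2$ in $\ZZ[u_1,u_2,u_3]$. Now apply \eqref{eq:Fricke}.
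\end{proof}

\subsection{Divisibility}
The next result is our basic tool. It converts information about finite quotients into information in characteristic $0$.

\begin{proposition} \label{prop:divides}
	Let $d$ be a generating commutator of $G$. Then $d$ has a lift $\tilde d$ with the following property. For every representation $\rho$ of $\wt G$ over a commutative ring $R$ and all $g,h \in \wt G$,
	$$\tr \rho(\tilde d) - 2 \quad \text{divides} \quad \tr \rho([g,h]) - 2 \quad \text{in } R.$$
	In particular, if $R = \CC$ and $\tr \rho([g,h]) \neq 2$ for some $g,h$, then $\tr \rho(\tilde d) \neq 2$.
\end{proposition}
\begin{proof}
	Write $d = [x,y]$ where $x,y$ generate $\wh G$. The profinite completion of $\wt G$ is an extension of $\wh G$ by $\{\pm 1\}$. Choose lifts $\tilde x, \tilde y$ to this completion, which is then topologically generated by $\tilde x, \tilde y$ and $-1$. The element $\tilde d = [\tilde x, \tilde y]$ lifts $d$, so it lies in $\wt G$.

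	As $\wt G$ is finitely generated, we may assume that $R$ is a finitely generated ring. Put $f = \tr\rho(\tilde d) - 2$ and let $R_0$ be a finite quotient of $R/fR$. The induced representation over $R_0$ extends to the profinite completion. Let $X,Y$ be the images of $\tilde x,\tilde y$. Then the image of $\wt G$ is $\langle X,Y,-1 \rangle$ and $\tr[X,Y] = 2$. By Lemma \ref{lem:ideal}, the element $\tr\rho([g,h]) - 2$ vanishes in $R_0$. Finitely generated commutative rings are residually finite, so it vanishes in $R/fR$.
\end{proof}

\subsection{Degrees of trace functions}
We shall apply Proposition \ref{prop:divides} to two kinds of one-parameter families. For the first, note that an element $h$ of $\langle a \rangle * \langle b \rangle$ which is not conjugate into a factor is conjugate to a word
\begin{equation} \label{eq:word}
	a^{i_1}b^{j_1} \cdots a^{i_k}b^{j_k}, \qquad k \geq 1, \quad a^{i_s} \neq 1, \quad b^{j_s} \neq 1.
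\end{equation}
We call $k$ the \emph{length} of $h$.

\begin{lemma} \label{lem:degree}
	Let $G = \langle a \rangle * \langle b \rangle$ be a Fuchsian group without parabolic elements, with $a,b \neq 1$. Call a representation of $\wt G$ over a $\CC$-algebra \emph{admissible} if it preserves the traces of $\tilde a$ and $\tilde b$.
	\begin{enumerate}
		\item There is an admissible representation $\rho$ over $\CC[t]$ for which $\tr\rho(\tilde a \tilde b)$ has degree $1$.
		\item If $h \in G$ has length $k$, then there is $F \in \CC[u]$ of degree $k$ such that $\tr\rho(\tilde h) = F(\tr\rho(\tilde a \tilde b))$ for all admissible $\rho$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\alpha,\beta \neq \pm 1$ be eigenvalues of $\tilde a, \tilde b$ and put
	$$A = \begin{pmatrix} \alpha & 1 \\ 0 & \alpha^{-1} \end{pmatrix}, \qquad
	B = \begin{pmatrix} \beta & 0 \\ t & \beta^{-1} \end{pmatrix}.$$
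	Write $[i]_\alpha = (\alpha^i - \alpha^{-i})/(\alpha - \alpha^{-1})$, which is zero if and only if $a^i = 1$. The off-diagonal entries of the triangular matrices $A^i$ and $B^j$ are $[i]_\alpha$ and $[j]_\beta t$. Thus any relation $\tilde a^i = \pm 1$ or $\tilde b^j = \pm 1$ is also satisfied by $A$ or $B$, and $\tilde a \mapsto A$, $\tilde b \mapsto B$ defines an admissible representation. Since $\tr AB = t + \alpha\beta + \alpha^{-1}\beta^{-1}$, this proves (1).

	The polynomial $F$ in (2) exists by \eqref{eq:Fricke}. The trace of $A^{i_1}B^{j_1}\cdots A^{i_k}B^{j_k}$ has degree at most $k$ in $t$, and the coefficient of $t^k$ is $\prod_s [i_s]_\alpha [j_s]_\beta \neq 0$. Hence $\deg F = k$.
\end{proof}

The second family comes from the well-known bending construction (see \cite{JM87}).

\begin{lemma} \label{lem:bending}
	Let $G = E *_{\langle \gamma \rangle} E^*$ be a Fuchsian group, where $\gamma$ is hyperbolic and has centraliser $\langle \gamma \rangle$ in both $E$ and $E^*$. Then there are representations $\rho_t$ of $\wt G$ over $\CC$, for $t \in \CC \setminus \{0\}$, such that:
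	\begin{enumerate}
		\item $\rho_t$ is the inclusion on $\wt E$, and is conjugate to the inclusion on $\wt{E^*}$.
		\item If $h \in G$ is not conjugate into $E$ or $E^*$, then $t \mapsto \tr\rho_t(\tilde h)$ takes every complex value.
	\end{enumerate}
\end{lemma}
\begin{proof}
	We may assume that $\gamma$ is diagonal. Let $\rho_t$ be the inclusion on $\wt E$ and conjugation by $\diag(t,1)$ on $\wt{E^*}$. These agree on the amalgamated subgroup, so we obtain a representation satisfying (1).

	Suppose that an off-diagonal entry of $e \in E \cup E^*$ vanishes. Then $e$ fixes one of the two fixed points of $\gamma$. By discreteness it fixes both, so it commutes with $\gamma$ and lies in $\langle \gamma \rangle$.

	An element $h$ as in (2) is conjugate to $e_1e_1^* \cdots e_ke_k^*$, with $k \geq 1$, $e_s \in E \setminus \langle \gamma \rangle$ and $e_s^* \in E^* \setminus \langle \gamma \rangle$. Then $\tr\rho_t(\tilde h)$ is a Laurent polynomial in $t$. Up to sign, its coefficients of $t^k$ and $t^{-k}$ are
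	$$\prod_s (e_s)_{21}(e_s^*)_{12} \quad \text{and} \quad \prod_s (e_s)_{12}(e_s^*)_{21}.$$
	Both are non-zero, which gives (2).
\end{proof}

\section{Commutators of generating pairs} \label{sec:pairs}

\subsection{Free products}

\begin{proposition} \label{prop:two}
	Let $G = \langle a \rangle * \langle b \rangle$ be a free product of two non-trivial cyclic groups. Then every generating commutator of $G$ is conjugate to $[a^i,b^j]$ for some $i,j \in \ZZ$.
\end{proposition}
\begin{proof}
	Realise $G$ as a Fuchsian group without parabolic elements, and let $d$ be a generating commutator. We have $d \neq 1$, as $G$ is not abelian. The element $d$ dies in every finite abelian quotient, hence in $G/G' = \langle a \rangle \times \langle b \rangle$. So $d$ is conjugate to a word \eqref{eq:word} with
	\begin{equation} \label{eq:sums}
		a^{i_1 + \dots + i_k} = b^{j_1 + \dots + j_k} = 1,
	\end{equation}
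	and in particular $k \geq 2$. Let $\rho$ be the representation of Lemma \ref{lem:degree}(1). By Lemma \ref{lem:degree}(2), the polynomials $\tr\rho(\tilde d) - 2$ and $\tr\rho([\tilde a,\tilde b]) - 2$ have degrees $k$ and $2$. The first divides the second by Proposition \ref{prop:divides}. Thus $k = 2$, and \eqref{eq:sums} shows that the word is $[a^{i_1},b^{j_1}]$.
\end{proof}

\subsection{Cocompact groups}
\emph{In this subsection $G$ is a cocompact Fuchsian group which is not a triangle group, and $d$ is a generating commutator of $G$.} We let $\tilde d$ be the lift given by Proposition \ref{prop:divides}.

\begin{lemma} \label{lem:signature}
	The signature of $G$ is $(1;n)$ or $(0;m_1,m_2,m_3,m_4)$.
\end{lemma}
\begin{proof}
	Let the signature be $(g;m_1,\dots,m_r)$, and let $V$ be the affine scheme of finite type over $\ZZ$ parametrising the representations of $\wt G$. The Teichm\"uller space of $G$ has real dimension $6g-6+2r$, and small deformations of $G$ in $\PSL_2(\RR)$ lift to deformations of $\wt G$. Allowing for conjugation, we find that $V(\RR)$ contains a manifold of dimension $6g-3+2r$. Hence $\dim V_\QQ \geq 6g-3+2r$. By the Lang--Weil estimates, there are infinitely many $q$ with
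	$$\# V(\FF_q) \gg q^{6g-3+2r}.$$
	However $\wh G$ is generated by two elements, and a representation over $\FF_q$ is determined by the images of their lifts. So $\#V(\FF_q) \leq q^6$, and $6g + 2r \leq 9$. The only such signatures of Fuchsian groups are those in the statement and those of triangle groups.
\end{proof}

\begin{lemma} \label{lem:elliptic}
	The element $d$ has finite order.
\end{lemma}
\begin{proof}
	We take the two cases of Lemma \ref{lem:signature} in turn.

	Let $G = \langle a,b \mid [a,b]^n \rangle$ and put $m = \tr[\tilde a,\tilde b] + 2$. As $[a,b]$ is elliptic we have $0 < m < 4$. Let $X,Y \in \SL_2(\CC)$ be such that $\bu = (\tr X,\tr Y,\tr XY)$ lies on $U_m$. Then $[X,Y]$ is conjugate to $[\tilde a,\tilde b]$, so $\tilde a \mapsto X$, $\tilde b \mapsto Y$ defines a representation $\rho$. By \eqref{eq:Fricke} we have $\tr\rho(\tilde d) = P(\bu)$ for a fixed polynomial $P$. Since $m \neq 4$, Proposition \ref{prop:divides} shows that $P - 2$ has no zero on $U_m$.

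	For $m \neq 0,4$ the surface $U_m$ is the complement of a hyperplane section in a smooth cubic surface. Every invertible function on such a surface is constant \cite[Lem.~2.1]{LM21}. So $P$ is constant on $U_m$, with value $\tr \tilde d$. The point $(0,0,\sqrt m) \in U_m$ comes from the matrices
	$$X = \begin{pmatrix} i & 0 \\ 0 & -i \end{pmatrix}, \qquad
	Y = \begin{pmatrix} i\cos\theta & \sin\theta \\ -\sin\theta & -i\cos\theta \end{pmatrix}, \qquad -2\cos\theta = \sqrt m,$$
	which lie in $\SU(2)$. It follows that $|\tr \tilde d\,| \leq 2$. As $G$ is cocompact, $d$ has finite order.

	Now let $G$ have signature $(0;m_1,\dots,m_4)$ and put $E_{ij} = \langle c_i \rangle * \langle c_j \rangle$. We have the two splittings
	$$G = E_{12} *_{\langle c_1c_2 \rangle} E_{34} = E_{23} *_{\langle c_2c_3 \rangle} E_{41}.$$
	The element $c_ic_j$ has infinite order and generates its own centraliser in $E_{ij}$, so Lemma \ref{lem:bending} applies to both. Let $\rho_t$ and $\sigma_t$ be the resulting families. Elliptic elements with different fixed points in $\HH$ have no common eigenvector, so neither $[\tilde c_1,\tilde c_2]$ nor $[\tilde c_2,\tilde c_3]$ has trace $2$. By Lemma \ref{lem:bending}(1) and Proposition \ref{prop:divides},
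	\begin{equation} \label{eq:not2}
		\tr\rho_t(\tilde d) \neq 2 \quad \text{and} \quad \tr\sigma_t(\tilde d) \neq 2 \quad \text{for all } t.
	\end{equation}
	The first inequality shows that $d$ is conjugate into $E_{12}$ or $E_{34}$. The two splittings are preserved by shifting the indices by $2$, so we may assume that $d \in E_{12}$.

	Suppose that $d$ has infinite order, so that it has some length $k \geq 1$ in $E_{12}$. The restriction of $\sigma_t$ to $\wt E_{12}$ is admissible by Lemma \ref{lem:bending}(1). Thus Lemma \ref{lem:degree} gives
	$$\tr\sigma_t(\tilde d) = F(\tr\sigma_t(\tilde c_1\tilde c_2))$$
	for a non-constant polynomial $F$. In the second splitting $c_1c_2$ is a cyclically reduced word of two letters, so it is not conjugate into either factor. Therefore $\tr\sigma_t(\tilde c_1\tilde c_2)$ takes every complex value. The same then holds for $\tr\sigma_t(\tilde d)$, contrary to \eqref{eq:not2}.
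\end{proof}

In a group of signature $(0;2,2,2,N)$, the relations $c_1^2 = c_2^2 = c_3^2 = 1$ give
\begin{equation} \label{eq:square}
	[c_1c_2,c_3c_2] = (c_1c_2c_3)^2 = c_4^{-2}.
\end{equation}

\begin{proposition} \label{prop:cocompact}
	Let $n$ be the order of $d$. Then either $G$ has signature $(1;n)$, or $n$ is odd and $G$ has signature $(0;2,2,2,n)$. In both cases some generator of $\langle d \rangle$ is a commutator in $G$.
\end{proposition}
\begin{proof}
	A finite quotient of $G$ in which $d$ dies is generated by two commuting elements. Hence every residually finite quotient of $G$ in which $d$ dies is abelian.

	Suppose that $G = \langle a,b \mid [a,b]^N \rangle$. By Lemma \ref{lem:elliptic} we may assume that $d$ is a power of $[a,b]$. Killing $d$ gives the group $\langle a,b \mid [a,b]^{N/n} \rangle$. This is a non-abelian Fuchsian group unless $N = n$. So $N = n$ and $\langle d \rangle = \langle [a,b] \rangle$.

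	Suppose that $G$ has signature $(0;m_1,m_2,m_3,N)$. After a cyclic relabelling we may assume that $d \in \langle c_4 \rangle$. Killing $c_4$ gives
	$$\langle c_1,c_2,c_3 \mid c_1^{m_1}, c_2^{m_2}, c_3^{m_3}, c_1c_2c_3 \rangle.$$
	This is the rotation group of a spherical, Euclidean or hyperbolic triangle tessellation. It is residually finite, and is abelian only when $m_1 = m_2 = m_3 = 2$. So the signature is $(0;2,2,2,N)$. If $N$ were even then $G$ would surject onto $(\ZZ/2\ZZ)^3$, which needs three generators. Thus $N$ is odd. If $N \neq n$ then $N/n \geq 3$, and killing $d$ gives a non-abelian Fuchsian group of signature $(0;2,2,2,N/n)$. Therefore $N = n$ and $\langle d \rangle = \langle c_4 \rangle = \langle c_4^{-2} \rangle$. We conclude by \eqref{eq:square}.
\end{proof}

\section{Reduction to generating pairs} \label{sec:reduction}

\subsection{Set-up} \label{sec:setup}
Let $G$ be a finitely generated Fuchsian group, and let $d \in G$ satisfy $d = [x,y]$ with $x,y \in \wh G$. Let $P$ be the closed subgroup generated by $x$ and $y$, and write it as the intersection of a decreasing sequence of open subgroups $P_\nu$ of $\wh G$. Put
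$$H_\nu = G \cap P_\nu, \qquad H = G \cap P = \bigcap_\nu H_\nu.$$
Then $d \in H$, each $H_\nu$ has finite index in $G$, and $x,y \in P_\nu = \wh H_\nu$. If $H$ has finite index in $G$, then $P$ is open and equal to $\wh H$, so $d$ is a generating commutator of $H$.

\subsection{Free products}
For free products we use the argument of Khelif, in the form given in \cite[\S 2.1]{GMS}. The following lemma is deduced there from a theorem of Ab\'ert and Heged\H{u}s; we give a direct proof.

\begin{lemma} \label{lem:three}
	A free product of three or more non-trivial cyclic groups has a finite quotient which cannot be generated by two elements.
\end{lemma}
\begin{proof}
	For $i = 1,2,3$, let $\ell_i$ be a prime such that the $i$th factor surjects onto $\ZZ/\ell_i\ZZ$. Take a prime $p \equiv 1 \bmod \ell_1\ell_2\ell_3$. Send the generators of these factors to homotheties of the plane $\FF_p^2$ of orders $\ell_i$, with non-collinear centres, and kill the other factors. A line stable under a non-trivial homothety passes through its centre, so the image $D$ preserves no line.

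	The group $D$ consists of homotheties and translations. If two elements generate $D$, then one of them is a non-trivial homothety. Some line through its centre is stable under the other element, and is then stable under $D$. This is a contradiction.
\end{proof}

\begin{proposition} \label{prop:reduce_free}
	Suppose that $G$ is a free product of finitely many cyclic groups and that $d \neq 1$. Then $d$ is a generating commutator of a subgroup $K \subset G$ which is a free product of two non-trivial cyclic groups.
\end{proposition}
\begin{proof}
	By the Kurosh subgroup theorem, $H$ is a free product of cyclic groups. Let $K$ be the free product of finitely many of these, chosen so that $d \in K$. It is proved in \cite[\S 2.1]{GMS} that, for a decreasing sequence of finite index subgroups $H_\nu$ of a free product of cyclic groups, a finitely generated free factor of $\bigcap_\nu H_\nu$ is a free factor of $H_\nu$ for all large $\nu$. So there is a retraction $H_\nu \to K$, which extends to a continuous map $r : \wh H_\nu \to \wh K$.

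	The group $r(P)$ is closed and contains $K$, so it equals $\wh K$. Hence $r(x)$ and $r(y)$ generate $\wh K$, and $d = [r(x),r(y)]$. By Lemma \ref{lem:three} the group $K$ has at most two non-trivial factors. It is not abelian, because $d \neq 1$.
\end{proof}

\subsection{Finite perfect groups}
To treat cocompact groups, we first show that non-commutators can be detected in perfect groups. We write $A_k$ for the alternating group.

\begin{lemma} \label{lem:wreath}
	Let $Q$ be a group and $q \in Q$. If $(q,1,\dots,1)$ is a commutator in $Q^k \rtimes A_k$, then $q$ is a commutator in $Q$.
\end{lemma}
\begin{proof}
	Let $T$ be a two-dimensional torus and $o \in T$. By assumption there is a homomorphism $\pi_1(T \setminus o) \to Q^k \rtimes A_k$ sending the loop around $o$ to $(q,1,\dots,1)$. The induced action on $\{1,\dots,k\}$ factors through $\pi_1(T)$. So the stabiliser of $1$ corresponds to a finite unramified cover $\pi : T_1 \to T$, and $T_1$ is again a torus.

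	The first coordinate defines a homomorphism from this stabiliser to $Q$, that is, a homomorphism $\pi_1(T_1 \setminus \pi^{-1}(o)) \to Q$. It sends the loop around the puncture on the $j$th sheet to a conjugate of the $j$th coordinate of $(q,1,\dots,1)$. We may therefore fill in all the punctures but one. The remaining loop is a commutator in the fundamental group of a once-punctured torus, and it maps to a conjugate of $q$.
\end{proof}

\begin{lemma} \label{lem:perfect}
	Let $K = \langle a_1 \rangle * \dots * \langle a_s \rangle$, let $\delta \in K$ be an element which is not a profinite commutator, and let $L \geq 2$. Then there are a finite group $S$ and a homomorphism $\psi : K \to S$ such that:
	\begin{enumerate}
		\item $S$ is perfect, and for each prime $\ell \leq L$ it is generated by its elements of order $\ell$.
		\item $\psi(\delta)$ is not a commutator in $S$.
	\end{enumerate}
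\end{lemma}
\begin{proof}
	We first construct a finite group $Q$ and homomorphisms $\psi_0,\dots,\psi_s : K \to Q$ with three properties: $\psi_0(\delta)$ is not a commutator in $Q$, we have $\psi_i(\delta) = 1$ for $i \geq 1$, and $\psi_0(g)\cdots\psi_s(g) \in Q'$ for all $g \in K$.

	Suppose that $\delta \in K'$. Choose $Q$ and $\psi_0$ using the hypothesis on $\delta$. For $i \geq 1$, let $\psi_i$ send $a_i$ to $\psi_0(a_i)^{-1}$ and the other generators to $1$. These $\psi_i$ have abelian image, so they kill $\delta$. The third property holds because it holds on the generators.

	Suppose that $\delta \notin K'$. Choose a homomorphism $\chi : K \to R = \ZZ/N\ZZ$ with $\chi(\delta) \neq 0$. Let $Q$ be the set of pairs $(v,Z) \in R^4 \times \mathrm{Mat}_4(R)$, with the group law
	$$(v,Z_1)(w,Z_2) = (v+w,\ Z_1 + Z_2 + vw^{\mathsf T}).$$
	Its commutators are the elements $(0, vw^{\mathsf T} - wv^{\mathsf T})$. The standard symplectic matrix $J$ is a sum of two such matrices, so $(0,J) \in Q'$. Put $\psi_0(g) = (0,\chi(g)J)$ and let the other $\psi_i$ be trivial. The columns of $vw^{\mathsf T} - wv^{\mathsf T}$ span a subgroup of $Rv + Rw$, which can be generated by two elements. The columns of $\chi(\delta)J$ span $(\chi(\delta)R)^4$, which cannot. So $\psi_0(\delta)$ is not a commutator.

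	Now take $k \geq \max(s+1,L,5)$. Let $S$ be the kernel of the map $Q^k \rtimes A_k \to Q/Q'$ given by the product of the coordinates. Then
	$$\psi = (\psi_0,\dots,\psi_s,1,\dots,1)$$
	takes values in $S$, and (2) follows from Lemma \ref{lem:wreath}.

	The simple group $A_k$ has the properties in (1). It therefore suffices to show that its normal closure $S_0$ in $S$ is all of $S$. Let $e_{ij}(q) \in S$ have $q$ in position $i$, $q^{-1}$ in position $j$, and $1$ elsewhere. If $\sigma \in A_k$ sends $1$ to $3$ and fixes $2$, then $[\sigma,e_{12}(q)] = e_{31}(q)$. Conjugating by $A_k$, we find that $S_0$ contains every $e_{ij}(q)$. Moreover
	$$[e_{12}(q_1),e_{13}(q_2)] = ([q_1,q_2],1,\dots,1),$$
	so $S_0$ contains $(Q')^k$. These elements generate $S \cap Q^k$, and so $S_0 = S$.
\end{proof}

\subsection{Cocompact groups}
We return to the notation of \S\ref{sec:setup}. The next proof embeds compact pieces of an infinite cover into finite covers, as in Scott's work on surface groups \cite{Sco78}.

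\begin{proposition} \label{prop:reduce_cocompact}
	Suppose that $G$ is cocompact and that $H$ has infinite index in $G$. Then there are a free product $K$ of finitely many cyclic groups, a profinite commutator $\delta$ of $K$, and a homomorphism $K \to G$ sending $\delta$ to $d$.
\end{proposition}
\begin{proof}
	Consider the orientable orbifolds $O = H \backslash \HH$ and $O_\nu = H_\nu \backslash \HH$. The first is non-compact and the others are compact. Let $L \geq 2$ bound the orders of the torsion elements of $G$.

	Any compact subset of $O$ is embedded by $O \to O_\nu$ when $\nu$ is large, with the orders of its cone points preserved. Indeed, for compact $D \subset \HH$ only finitely many $g \in G$ satisfy $gD \cap D \neq \emptyset$. For large $\nu$, those which lie in $H_\nu$ also lie in $H$.

	Choose a compact connected suborbifold $\Sigma \subset O$ which contains a based loop representing $d$, and whose boundary is smooth and avoids the cone points. By adding to $\Sigma$ the relatively compact components of its complement, we may assume that there are no such components. As $\partial \Sigma \neq \emptyset$, the orbifold fundamental group $K$ of $\Sigma$ is a free product of finitely many cyclic groups. Our loop gives an element $\delta \in K$ which maps to $d$ under $K \to H$.

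	Suppose that $\delta$ is not a profinite commutator, and let $\psi : K \to S$ be as in Lemma \ref{lem:perfect}. Choose $C$ such that each element of $S$ is a product of $C$ commutators and, for each prime $\ell \leq L$, a product of $C$ elements of order dividing $\ell$. We claim that $\psi$ factors through $K \to H_\nu$ for large $\nu$. Given this, the map $H_\nu \to S$ extends to $\wh H_\nu$, which contains $x$ and $y$. Then $\psi(\delta)$ is a commutator in $S$, and this contradiction proves the proposition.

	Since $O$ covers a compact orbifold, the areas of its unit balls are bounded below. So every component of $O \setminus \Sigma$ has infinite area. For large $\nu$, regard $\Sigma$ as a subset of $O_\nu$ and let $Y$ be the closure of a component of $O_\nu \setminus \Sigma$. It contains a boundary circle of $\Sigma$. In $O$, this circle lies in compact connected sets of arbitrarily large area which avoid the interior of $\Sigma$. For large $\nu$ the union of such a set with $\Sigma$ embeds in $O_\nu$, and the set then lands in $Y$. As $\Sigma$ has finitely many boundary circles, $\area(Y) \to \infty$ with $\nu$, uniformly in $Y$.

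	Let $Y$ have genus $g$, cone points of orders $m_1,\dots,m_r$, and $b$ boundary circles. The Gauss--Bonnet formula reads
	$$\area(Y) = 2\pi\Big(2g - 2 + b + \sum_{i=1}^r \big(1 - \tfrac{1}{m_i}\big)\Big) + \int_{\partial Y} \kappa.$$
	Since $\partial Y \subset \partial \Sigma$, both $b$ and the integral are bounded independently of $\nu$. Thus for large $\nu$, every $Y$ has $g \geq C$ or has at least $C$ cone points of the same order. The fundamental group of $Y$ has generators $a_i,b_i,c_i$ and boundary loops $e_1,\dots,e_b$, subject to
	$$c_i^{m_i} = 1, \qquad [a_1,b_1]\cdots[a_g,b_g]\,c_1 \cdots c_r\, e_1 \cdots e_b = 1.$$
	By the choice of $C$, any assignment of values in $S$ to $e_1,\dots,e_b$ extends to a homomorphism on this group.

	By van Kampen's theorem, $H_\nu$ is generated by the fundamental groups of $\Sigma$ and of the various $Y$, together with stable letters. The additional relations identify corresponding boundary loops, up to conjugation by the stable letters. Send the stable letters to $1$, use $\psi$ on $K$, and extend over each $Y$ the boundary values prescribed by $\psi$. This gives the required map $H_\nu \to S$.
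\end{proof}

\section{The Hasse principle} \label{sec:HP}

\subsection{Examples of failures}
The universal cover of $\PSL_2(\RR)$ acts on $\RR$, lifting the action on the circle $\partial\HH \cong \RR/\ZZ$. Let $z$ be the central element acting as translation by $1$, and let $\tau$ denote the translation number. It satisfies $\tau(g^jz^k) = j\tau(g) + k$. We use the Milnor--Wood inequality \cite{Woo71} in the form
\begin{equation} \label{eq:MW}
	|\tau([g,h])| \leq 1 \quad \text{for all } g,h \text{ in the universal cover.}
\end{equation}

\begin{lemma} \label{lem:rotation}
	Let $G$ have signature $(0;2,2,2,N)$ with $N \geq 5$. Then $c_4^j$ is a commutator in $G$ if and only if $j \equiv 0, \pm 2 \bmod N$.
\end{lemma}
\begin{proof}
	Sufficiency follows from \eqref{eq:square}. For necessity, let $\Gamma$ be the inverse image of $G$ in the universal cover. With a suitable orientation of the circle, the $c_i$ have lifts $\gamma_i$ such that
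	$$\gamma_1^2 = \gamma_2^2 = \gamma_3^2 = \gamma_4^N = z, \qquad \gamma_1\gamma_2\gamma_3\gamma_4 = z^k$$
	for some $k \in \ZZ$. As these lift the defining relations of $G$, and $z$ is central of infinite order, they give a presentation of $\Gamma$. We have
	$$[\gamma_1\gamma_2,\gamma_3\gamma_2] = (\gamma_1\gamma_2\gamma_3)^2z^{-3} = \gamma_4^{-2}z^{2k-3}.$$
	So $|2k - 3 - 2/N| \leq 1$ by \eqref{eq:MW}, which forces $k = 2$. It follows that $\gamma_i \mapsto 1$, $z \mapsto 2$ defines a homomorphism $\Gamma \to \ZZ/(N-2)\ZZ$.

	Suppose that $c_4^j$ is a commutator in $G$. Lifting, we find that $\gamma_4^e$ is a commutator in $\Gamma$ for some $e \equiv j \bmod N$. Then $N-2$ divides $e$, while \eqref{eq:MW} gives $|e| \leq N$. As $2(N-2) > N$, we obtain $e \in \{0, \pm(N-2)\}$.
\end{proof}

\begin{proposition} \label{prop:failures}
	Let $G$ have signature $(1;n)$, or signature $(0;2,2,2,N)$ with $n = N/\gcd(N,2)$. Assume that $\varphi(n) > 2$. Then $G$ has exactly $\varphi(n)$ conjugacy classes of elements of order $n$. All of them consist of profinite commutators, and exactly two consist of commutators.
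\end{proposition}
\begin{proof}
	Note that $n \geq 5$. Consider the map from a group of signature $(0;2,2,2,2n)$ to $\ZZ/2\ZZ$ which is non-trivial on each $c_i$. By the Riemann--Hurwitz formula its kernel has signature $(1;n)$, and it contains $c_1c_2$ and $c_3c_2$. In the first case we take $G$ to be this kernel and put $N = 2n$.

	In both cases, every element of order $n$ is conjugate in $G$ to a generator of $\langle c_4^2 \rangle$. These generators are pairwise non-conjugate, since they are rotations through different angles. By \eqref{eq:square} the elements $c_4^{\pm 2}$ are commutators in $G$, so all the generators are profinite commutators by Honda's theorem. By Lemma \ref{lem:rotation}, no generator other than $c_4^{\pm 2}$ is a commutator.
\end{proof}

\begin{remark} \label{rem:triangle}
	The same argument shows that the triangle group of signature $(0;2,3,N)$ fails the Hasse principle whenever $N \geq 13$ is coprime to $6$. Its inverse image in the universal cover has the presentation
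	$$\gamma_1^2 = \gamma_2^3 = \gamma_3^N = \gamma_1\gamma_2\gamma_3 = z$$
	(see \cite[\S 3]{Mil75}), so it maps to $\ZZ/(N-6)\ZZ$ by $(\gamma_1,\gamma_2,\gamma_3) \mapsto (3,2,1)$. Together with \eqref{eq:MW}, this shows that $c_3^j$ can only be a commutator if $j \equiv 0, \pm 6 \bmod N$. The commutator subgroup of $\PSL_2(\ZZ)$ uniformises a once-punctured torus whose cusp has width $6$, so $(c_1c_2)^6 = c_3^{-6}$ is indeed a commutator. By Honda's theorem $c_3$ is a profinite commutator, but it is not a commutator.

	Our proof of Theorem \ref{thm:Honda} does not extend to triangle groups. Their irreducible representations in $\SL_2(\CC)$ are rigid, so the argument of Lemma \ref{lem:elliptic} is unavailable.
\end{remark}

\subsection{Proof of Theorem \ref{thm:free}}
Let $d \neq 1$ be a profinite commutator. By Proposition \ref{prop:reduce_free} it is a generating commutator of a subgroup $\langle a \rangle * \langle b \rangle$. By Proposition \ref{prop:two} it is conjugate to some $[a^i,b^j]$, so it is a commutator. \qed

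\subsection{Proof of Theorem \ref{thm:Honda}} \label{sec:proof2}
The condition is sufficient by Honda's theorem. Conversely, let $d$ be a profinite commutator. We may assume that $d$ is not a commutator. Then $G$ is cocompact by Theorem \ref{thm:free}. Define $H$ as in \S\ref{sec:setup}. If $H$ had infinite index, then Proposition \ref{prop:reduce_cocompact} and Theorem \ref{thm:free} would exhibit $d$ as the image of a commutator. So $H$ has finite index, and $d$ is a generating commutator of $H$.

A Fuchsian group which contains a triangle group is itself a triangle group \cite[\S 10.6]{Bea83}, so $H$ is not one. The result follows on applying Proposition \ref{prop:cocompact} to $H$. \qed

\subsection{Proof of Theorem \ref{thm:list}}
We have $\varphi(n) \leq 2$ exactly when $n \in \{1,2,3,4,6\}$. So the groups listed in the theorem are those of Proposition \ref{prop:failures}, and they fail the Hasse principle.

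Conversely, let $d \in G$ be a profinite commutator which is not a commutator. By \S\ref{sec:proof2} and Proposition \ref{prop:cocompact}, the element $d$ has finite order $n$ and lies in a finite index subgroup $H$ of signature $(1;n)$, or of signature $(0;2,2,2,n)$ with $n$ odd. Some generator of $\langle d \rangle$ is a commutator but $d^{\pm 1}$ are not. Hence $\varphi(n) > 2$, and in particular $n \geq 5$.

It remains to identify $G$. For a group of signature $(g;m_1,\dots,m_r)$ put
$$\mu = 2g - 2 + \sum_{i=1}^r \Big(1 - \frac{1}{m_i}\Big),$$
so that $\mu(H) = [G:H]\,\mu(G)$. The group $G$ has a cone point whose order $N$ is divisible by $n$. As $G$ is not a triangle group, it has $g \geq 1$ or $r \geq 4$. Therefore
\begin{equation} \label{eq:area}
	\mu(G) \geq \frac12 - \frac1N \geq \frac12 - \frac1n,
\end{equation}
and the first inequality is an equality only for the signature $(0;2,2,2,N)$.

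If $H$ has signature $(0;2,2,2,n)$, then $\mu(H) = 1/2 - 1/n$ and so $G = H$. If $H$ has signature $(1;n)$, then
$$[G:H] \leq \frac{1 - 1/n}{1/2 - 1/n} \leq \frac83,$$
so either $G = H$ or the index is $2$. In the latter case, each point of $H \backslash \HH$ above the cone point of order $N$ is a cone point, of order $N$ or $N/2$. Since $H \backslash \HH$ has just one cone point, the double cover is ramified there and $N = 2n$. Then $\mu(G) = \mu(H)/2 = 1/2 - 1/N$, so $G$ has signature $(0;2,2,2,2n)$ by the case of equality in \eqref{eq:area}.

In every case $G$ is as in Proposition \ref{prop:failures}, and the integer $n$ of that proposition is the order of $d$. That proposition also gives the number of conjugacy classes. \qed

\end{document}
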